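\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\avg}[1]{\langle #1\rangle}

\title{Half the runners, the same loneliness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \(k\)-loneliness of \(n\) runners on the unit circle is the largest distance ever reached between the origin and the \(k\)-th nearest runner. The union bound shows that it is at least \(k/(2n)\); this is the invisible runner theorem of Czerwi\'nski and Grytczuk. The velocities \(1,\ldots,n\), conjecturally extremal for \(k=1\), give about twice as much when \(n/k\) is large. We prove that the union bound is asymptotically sharp as \(k\to\infty\), uniformly in \(n\), for distinct velocities and a common start. Indeed, for large \(k\) and \(N\), almost half of the velocities \(1,\ldots,kN\) can be deleted so that \(k\) runners are still within \(1/N\) of the origin at all times. We also show that the analogue of the lonely runner conjecture fails by a constant factor for every \(k\ge2\).
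\end{abstract}

\section*{Introduction}

Let \(n\) runners with distinct positive integer velocities leave the origin of a circle of length \(1\). The lonely runner conjecture (LR) of Wills \cite{Wills} and Cusick \cite{Cusick} predicts a time when all of them are at distance at least \(1/(n+1)\) from the origin. The union bound gives \(1/(2n)\), and the improvements of Tao \cite{Tao} and Bedert \cite{Bedert} concern lower order terms. If the runners may start anywhere, the prediction is false, as Blanco, Criado and Santos \cite{BCS} discovered. Poliakova \cite{Poliakova} writes the optimal distance in this shifted problem as \(1/(n+1+E_n)\) and proves \(\lfloor n/287\rfloor\le E_n\le n-1\). She raises the possibility that the leading coefficient is \(1\). In other words: can runners with distinct velocities be as efficient as the union bound permits?

The same question arises for invisible runners. Czerwi\'nski and Grytczuk \cite{CG} showed that the distance \(k/(2n)\) is always reached if we may ignore \(k-1\) of the runners; see also \cite{PS} and \cite[Section~10.1]{Survey}. When \(n/k\) is large, the velocities \(1,\ldots,n\) reach about \(k/n\). So for each \(k\) there is the same gap of a factor \(2\) as in LR. We know of no earlier result narrowing it by a constant factor for any fixed \(k\ge2\).

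Here we close this gap as \(k\to\infty\), and the answer is the union bound. Writing the optimal distance as \(k/(n+1+E_{n,k})\), so that \(E_{n,1}=E_n\), we prove
\[
(1-\eps)n\le E_{n,k}\le n-1\qquad\text{for all } n\ge k\ge k_0(\eps).
\]
The number of invisible runners need not grow with \(n\), and our configurations use no shifts. When \(n/k\) is large, their velocities are at most \(2n\). In this range LR itself is a theorem for large \(n\), by work of Bohman and Peng \cite{BP} and Pomerance \cite{Pomerance} and its recent extension \cite{Above}. We do not determine the coefficient for \(k=1\), and we do not improve the bounds on \(E_n\) itself. For \(k=1\) we obtain large coefficients only by allowing each velocity to be repeated a bounded number of times.

Like Goddyn and Wong \cite{GW} and Poliakova \cite{Poliakova}, we modify a configuration of consecutive velocities while keeping the origin guarded. Their modifications are local replacements, whereas we only delete runners. At a given time, the runners near the origin form a family of parallel arithmetic progressions. It is enough to keep the progression through \(0\) and slightly more than half of the other runners. The progressions through \(0\) that matter all lie in one multiplication table, which is sparse by an argument of Erd\H os \cite{Erdos}. The other runners are halved, for all times at once, by the parity of their number of small prime factors.

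\section{Setting and main theorems}

A configuration consists of \(n\) runners with distinct positive integer velocities \(v_i\) and shifts \(s_i\in\R/\Z\). It is \emph{unshifted} if all \(s_i\) are zero, and then we identify it with its set of velocities. We write \(\norm{\cdot}\) for the distance to \(\Z\). A configuration is a \emph{\(k\)-fold \(\delta\)-cover} if, for every \(t\), at least \(k\) indices satisfy \(\norm{s_i+v_it}\le\delta\). For \(1\le k\le n\), the least such \(\delta\) is its \emph{\(k\)-loneliness}. This is also the largest ordinary loneliness obtainable by deleting \(k-1\) runners. We write the infimum of the \(k\)-loneliness as
\[
\frac{k}{n+1+E_{n,k}}\quad\text{over all configurations,}\qquad
\frac{k}{n+1+E^0_{n,k}}\quad\text{over unshifted ones.}
\]
Thus LR says that \(E^0_{n,1}=0\). In general,
\[
0\le E^0_{n,k}\le E_{n,k}\le n-1.
\]
For the last inequality, integrate over \(t\): a \(k\)-fold \(\delta\)-cover has \(2\delta n\ge k\). For the first, some \(k+1\) of the points \(0,t,\ldots,nt\) lie in an arc of length \(k/(n+1)\). Subtracting the smallest of their indices from the others shows that \(\{1,\ldots,n\}\) is a \(k\)-fold \(k/(n+1)\)-cover.

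In particular, \(\{1,\ldots,kN\}\) is a \(k\)-fold \(1/N\)-cover. Our main theorem says that almost half of it is superfluous.

\begin{theorem}\label{thm:half}
For every \(\eps>0\) there is \(k_1\) such that, for all integers \(k,N\ge k_1\), some set \(V\subseteq\{1,\ldots,kN\}\) with
\[
|V|\le\left(\tfrac12+\eps\right)kN
\]
is a \(k\)-fold \(1/N\)-cover.
\end{theorem}

Both the number of runners and the largest velocity are asymptotically optimal. Every \(k\)-fold \(1/N\)-cover has at least \(kN/2\) runners. If it is unshifted and has largest velocity \(M\), then at time \(1/(M+k)\) only runners with velocity below \(k\) are closer than \(k/(M+k)\) to the origin, so \(M\ge k(N-1)\).

\begin{theorem}\label{thm:sharp}
For every \(\eps>0\) there is \(k_0\) such that \(E^0_{n,k}\ge(1-\eps)n\) whenever \(n\ge k\ge k_0\).
\end{theorem}

Linear growth begins as soon as one runner is invisible.

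\begin{theorem}\label{thm:two}
For all \(n\ge k\ge2\), we have \(E^0_{n,k}\ge n/17-k-1\).
\end{theorem}

Finally we return to \(k=1\) and relax the distinctness of the velocities. With unlimited repetition the union bound is attained, by equally spaced runners with a common velocity. Bounded repetition already comes within \(11\%\) of it.

\begin{theorem}\label{thm:repeat}
Allow shifts and repeated velocities.
\begin{enumerate}[label=\upshape(\alph*)]
\item For every \(n\ge2\), there is a \(1\)-fold \(3/(4n)\)-cover by \(n\) runners in which each velocity is used at most twice.
\item For every \(\eps>0\) there is \(m\) such that, for all large \(n\), there is a \(1\)-fold \((\sqrt3/\pi+\eps)/n\)-cover by \(n\) runners in which each velocity is used at most \(m\) times.
\end{enumerate}
\end{theorem}

On the scale of \(E_n/n\), the constants in Theorem~\ref{thm:repeat} are \(1/3\) and \(\pi/\sqrt3-1>0.81\).

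\section{Lanes}

We first describe which of the runners \(1,\ldots,M\) are near the origin at a given time. Fix a positive integer \(M\) and \(0<\delta<1/2\) with \(\kappa:=M\delta\ge1\), and put
\[
S(t)=\{v\in\{1,\ldots,M\}:\norm{vt}\le\delta\}.
\]
Dirichlet's theorem gives coprime integers \(a,q\) with
\[
1\le q\le M/\sqrt\kappa,\qquad qt=a+\theta,\qquad |\theta|\le\sqrt\kappa/M.
\]
Since \(S(-t)=S(t)\), we assume \(\theta\ge0\). The numbers \(x=q\delta\) and \(Y=M\theta\) are both at most \(\sqrt\kappa\).

\begin{definition}
For real \(s\), let \(I_s=\{u\in(0,M]:|u\theta-s|\le x\}\), and let \(w(s)\) be the length of this interval divided by \(q\). For \(j\in\Z\), the \emph{\(j\)-th lane} is
\[
P_j=\{v\in I_j\cap\Z: av+j\equiv0\pmod q\},
\]
and \(w(j)\) is its \emph{weight}. We call \(P_0\) the \emph{central lane}, and write \(W=\sum_{j\ne0}w(j)\) for the total weight of the others.
\end{definition}

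As \(vt=(av+v\theta)/q\), we have \(\norm{vt}\le\delta\) exactly when \(|v\theta-j|\le x\) for some integer \(j\equiv-av\pmod q\). This \(j\) is unique because \(2x<q\). Hence the lanes partition \(S(t)\). Each lane consists of consecutive terms of a residue class modulo \(q\), and its size differs from its weight by at most \(1\). For the central lane,
\begin{equation}\label{eq:central}
P_0=\{q,2q,\ldots,\lfloor w(0)\rfloor q\},\qquad w(0)=\frac{\kappa}{\max(x,Y)}.
\end{equation}
Part (b) below is the source of the factor \(1/2\) in Theorem~\ref{thm:half}.

\begin{proposition}\label{prop:lanes}
Let \(b=2x+Y\), so that \(b\le3\sqrt\kappa\), and let \(h=\max_{s\in\R}w(s)\).
\begin{enumerate}[label=\upshape(\alph*)]
\item For \(y\ge0\), the set \(\{s:w(s)>y\}\) is an interval contained in \([-b,b]\). At most \(b\) integers \(j\ne0\) have \(I_j\ne\emptyset\), and \(W\le bh\le4\kappa\).
\item We have \(w(0)+W/2\ge\kappa\).
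\item If \(w(0)<\kappa\), then \(W\ge2\kappa/3\).
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The number \(qw(s)\) is the length of the section at height \(s\) of the parallelogram \(\{(u,s):0\le u\le M,\ |u\theta-s|\le x\}\), whose area is \(2xM=2q\kappa\). So \(I_s\) is empty outside \([-x,x+Y]\), and on this interval \(w\) is concave with integral \(2\kappa\). Concavity gives the first claim and \(bh/2\le2\kappa\). The interval contains \(\lfloor x\rfloor+\lfloor x+Y\rfloor\le b\) nonzero integers, whence \(W\le bh\).

(b) Put \(G(y)=\#\{j\in\Z:|y-j|\le x\}-2x\). Then \(G\ge-1\) and \(G\ge-2x\). If \(\theta=0\), then \(2w(0)+W-2\kappa=(M/q)(G(0)+1)\ge0\). If \(\theta>0\), the substitution \(y=u\theta\) gives
\[
2w(0)+W-2\kappa=\frac1{q\theta}\left(\min(x,Y)+\int_0^YG(y)\,dy\right).
\]
The integral is at least \(-Y\), since \(G\ge-1\). The function \(G\) is even and \(1\)-periodic with mean zero, so its integral between consecutive multiples of \(1/2\) vanishes. Only a final interval of length at most \(1/2\) contributes, and \(G\ge-2x\) shows that the integral is also at least \(-x\).

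(c) By \eqref{eq:central}, we have \(\max(x,Y)>1\). If \(x\ge1\), then \(I_0\subseteq I_1\). If \(x<1<Y\), then \(I_1\) contains \([(1-x)/\theta,1/\theta]\), which is as long as \(I_0\). In both cases \(W\ge w(1)\ge w(0)\), and (b) gives \(3W/2\ge\kappa\).
\end{proof}

\section{A multiple cover with half the runners}

We need two facts from multiplicative number theory. The first is the multiplication table theorem of Erd\H os \cite{Erdos}, for rectangular tables. We recall the standard argument.

\begin{lemma}\label{lem:table}
The number of distinct products \(uv\) of positive integers \(u\le U\) and \(v\le U'\) is \(o(UU')\) as \(\min(U,U')\to\infty\).
\end{lemma}

\begin{proof}
Fix a finite set of primes with reciprocal sum \(\sigma\), and let \(\omega(m)\) count those dividing \(m\). For a uniform residue \(m\) modulo their product, \(\omega(m)\) has mean \(\sigma\) and variance at most \(\sigma\). For two independent uniform residues, \(\omega(uv)\) has mean at least \(3\sigma/2\) and variance at most \(2\sigma\). By Chebyshev's inequality, at most \((16/\sigma+o(1))UU'\) integers \(m\le UU'\) have \(\omega(m)\ge5\sigma/4\), and at most \((32/\sigma+o(1))UU'\) pairs have \(\omega(uv)<5\sigma/4\). We can take \(\sigma\) arbitrarily large.
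\end{proof}

\begin{lemma}[Hall and Tenenbaum \cite{HT}]\label{lem:HT}
There are absolute constants \(C_0,c_0>0\) such that, for every multiplicative function \(g\) with values in \([-1,1]\) and every \(L\ge1\),
\[
\Bigl|\sum_{1\le j\le L}g(j)\Bigr|\le C_0L\exp\Bigl(-c_0\sum_{p\le L}\frac{1-g(p)}p\Bigr),
\]
where \(p\) runs over primes.
\end{lemma}

Fix \(0<\eps<1\). We choose constants depending only on \(\eps\), in the following order.
\begin{itemize}
\item Take an integer \(r\) with \(2^{-r}\le\eps/4\). Put \(\rho=1/2+2^{-r}\) and \(\eta=2^{-r}/100\), and define \(B\) by \(e^{-2B}=\eta\).
\item Colour the primes cyclically, in increasing order, with colours \(1,\ldots,r\). Each colour has divergent reciprocal sum. Take a positive integer \(J\) such that, for every colour \(i\),
\begin{equation}\label{eq:J}
C_0\exp\Bigl(2c_0B-2c_0\sum_{p\le J,\ p\text{ of colour }i}\frac1p\Bigr)\le\eta.
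\end{equation}
\item For \(z\ge J\), let \(\mathcal P_i\) be the set of primes \(p\le z\) of colour \(i\), and let \(\omega_i(v)\) count the primes in \(\mathcal P_i\) dividing \(v\). Take \(z\) so large that, for every \(i\), we have \(\sum_{p\in\mathcal P_i}1/p\ge B\), and the integers with \(\omega_i(v)\le J+B/\eta\) have density at most \(\eps/(4r)\). This is possible by Chebyshev's inequality, as in Lemma~\ref{lem:table}. Put \(Q=\prod_{p\le z}p\).
\end{itemize}
Our set of velocities is \(V=(A\cup F\cup T)\cap\{1,\ldots,kN\}\), where
\begin{align*}
A&=\{v:\ \omega_1(v)\text{ is even, or }\omega_1(v),\ldots,\omega_r(v)\text{ are all odd}\};\\
F&=\{v:\ \omega_i(v)\le J+B/\eta\text{ for some }i\};\\
T&=\{uu':\ u,u'\in\Z,\ 1\le u\le k,\ 1\le u'\le N/\eta\}.
\end{align*}
The set \(T\) supplies the central lane, and \(A\) supplies a proportion \(\rho\) of the other lanes. The sparse set \(F\) takes over on the lanes where \(A\) may fail to do so.

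\begin{proof}[Proof of Theorem~\ref{thm:half}]
For a nonempty set \(H\) of colours, put \(\mathcal P_H=\bigcup_{i\in H}\mathcal P_i\) and \(\chi_H(v)=\prod_{i\in H}(-1)^{\omega_i(v)}\). Then
\begin{equation}\label{eq:expand}
1_A=\frac{1+\chi_{\{1\}}}2+\prod_{i=1}^r\frac{1-\chi_{\{i\}}}2
=\rho+\sum_{H\ne\emptyset}c_H\chi_H,\qquad\text{with }\sum_{H\ne\emptyset}|c_H|\le\frac32.
\end{equation}
The mean of \(\chi_H\) over a period is \(\prod_{p\in\mathcal P_H}(1-2/p)\in[0,\eta]\). Hence the \(Q\)-periodic set \(A\cup F\) has density at most \(\rho+2\eta+\eps/4<1/2+2\eps/3\). By Lemma~\ref{lem:table}, we have \(|V|\le(1/2+\eps)kN\) once \(k\) and \(N\) are large.

Now fix a time \(t\), and form the lanes with \(M=kN\) and \(\delta=1/N\), so that \(\kappa=k\). We must show that \(|V\cap S(t)|\ge k\).

If \(w(0)\ge k\), then \(q\le N\) by \eqref{eq:central}, and \(q,2q,\ldots,kq\) all lie in \(T\cap P_0\). So assume \(w(0)<k\). If \(w(0)\ge\eta k\), then \eqref{eq:central} gives \(q\le N/\eta\) and \(P_0\subseteq T\). Therefore, whatever the value of \(w(0)<k\),
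\begin{equation}\label{eq:zero}
|V\cap P_0|\ge w(0)-\eta k-1.
\end{equation}

We turn to the other lanes. For a \(Q\)-periodic function \(f\), let \(\avg f_j\) be its mean over any \(Q\) consecutive terms of the residue class \(av+j\equiv0\pmod q\). Cutting a lane into blocks of \(Q\) terms gives
\begin{equation}\label{eq:blocks}
|V\cap P_j|\ge w(j)\avg{1_{A\cup F}}_j-Q.
\end{equation}
On this residue class, a prime \(p\mid q\) divides \(v\) exactly when it divides \(j\). For the primes \(p\le z\) not dividing \(q\), the events \(p\mid v\) are independent on each block, with probabilities \(1/p\). Consequently
\begin{equation}\label{eq:mean}
\avg{\chi_H}_j=\Pi_H\,g_H(|j|),\qquad
\Pi_H=\prod_{p\in\mathcal P_H,\ p\nmid q}\Bigl(1-\frac2p\Bigr),\qquad
g_H(m)=\prod_{p\in\mathcal P_H,\ p\mid q,\ p\mid m}(-1).
\end{equation}
Here \(0\le\Pi_H\le1\), and \(g_H\) is multiplicative. Call a colour \(i\) \emph{frozen} if \(\sum_{p\in\mathcal P_i,\,p\nmid q}1/p<B\). If \(H\) contains a colour that is not frozen, then \(\Pi_H\le e^{-2B}=\eta\). We treat two ranges of \(j\).

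\emph{Near lanes: \(0<|j|\le J\).} We claim that
\begin{equation}\label{eq:near}
\avg{1_{A\cup F}}_j\ge\rho-2\eta.
\end{equation}
If no colour is frozen, this follows from \eqref{eq:expand} and \eqref{eq:mean}. Suppose that \(i\) is frozen. The primes dividing \(q\) contribute at most \(|j|\le J\) to \(\omega_i(v)\). The contribution of the other primes has mean less than \(B\). Markov's inequality gives \(\avg{1_F}_j\ge1-\eta\), which implies \eqref{eq:near}.

\emph{Far lanes: \(|j|>J\).} We claim that, for every nonempty \(H\),
\begin{equation}\label{eq:far}
\Bigl|\sum_{|j|>J}w(j)\avg{\chi_H}_j\Bigr|\le16\eta k.
\end{equation}
If \(H\) contains a colour that is not frozen, the left side is at most \(\eta W\le4\eta k\). Otherwise \(H\) contains a frozen colour \(i\), and \(g_H(p)=-1\) for all \(p\in\mathcal P_i\) outside a set with reciprocal sum less than \(B\). Lemma~\ref{lem:HT} and \eqref{eq:J} then give
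\[
\Bigl|\sum_{1\le j\le L}g_H(j)\Bigr|\le\eta L\qquad\text{for all }L\ge J.
\]
So the sum of \(g_H\) over any subinterval of \((J,b]\) has absolute value at most \(2\eta b\). By Proposition~\ref{prop:lanes}(a),
\[
\Bigl|\sum_{j>J}w(j)g_H(j)\Bigr|
=\Bigl|\int_0^h\sum_{j>J,\ w(j)>y}g_H(j)\,dy\Bigr|
\le2\eta bh\le8\eta k.
\]
The same bound holds for the sum over \(j<-J\), and \eqref{eq:far} follows.

We use \eqref{eq:near} on the near lanes, and \eqref{eq:expand} with \eqref{eq:far} on the far ones. Since \(W\le4k\), this gives
\[
\sum_{j\ne0}w(j)\avg{1_{A\cup F}}_j\ge\rho W-2\eta W-24\eta k\ge\rho W-32\eta k.
\]
Sum \eqref{eq:blocks} over the at most \(3\sqrt k\) noncentral lanes of positive weight, and add \eqref{eq:zero}:
\[
|V\cap S(t)|\ge\Bigl(w(0)+\frac W2\Bigr)+2^{-r}W-33\eta k-3Q\sqrt k-1.
\]
By Proposition~\ref{prop:lanes}(b) and (c), the bracket is at least \(k\), and \(2^{-r}W\ge66\eta k\). Hence \(|V\cap S(t)|\ge k\) as soon as \(33\eta k\ge3Q\sqrt k+1\). This condition involves neither \(t\) nor \(N\).
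\end{proof}

\section{Further covers}

Theorem~\ref{thm:half} gives Theorem~\ref{thm:sharp} when \(n/k\) is large. For bounded \(n/k\) we spread the velocities over many multiplicative scales, an idea familiar from the study of sum-free sets \cite{Eberhard}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let \(0<\eps<1\), and put \(\alpha=\eps/21\) and \(\delta=(1+10\alpha)k/(2n)\). It suffices to find an unshifted \(k\)-fold \(\delta\)-cover with at most \(n\) runners. Indeed, after adding runners we get \(E^0_{n,k}\ge n-20\alpha n-1\ge(1-\eps)n\) for large \(k\). We may assume \(\delta<1/2\). Let \(C\) be a large constant depending on \(\alpha\).

\emph{Case 1: \(n\ge Ck\).} Put \(N=\lceil1/\delta\rceil\). If \(C\) is large enough, then \(N\ge k_1(\alpha)\) and
\[
\left(\tfrac12+\alpha\right)kN\le\frac{1+2\alpha}{1+10\alpha}\,n+k\le n.
\]
Theorem~\ref{thm:half} gives the cover, with velocities at most \(kN\le2n\).

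\emph{Case 2: \(n<Ck\).} Put
\[
D=\lceil2C/\alpha\rceil,\qquad L=D!,\qquad m=\lceil2/\alpha\rceil,\qquad M=\lfloor n/m\rfloor,\qquad\kappa=M\delta.
\]
Then \(L\ge D\ge1/(\alpha\delta)\), and \(M\) and \(\kappa\) tend to infinity with \(k\). Our cover is the union of the disjoint sets
\[
V_i=\{L^iv:1\le v\le M,\ L\nmid v\},\qquad0\le i<m.
\]
Fix \(t\), and call \(i\) \emph{bad} if \(|S(L^it)|<(2-2\alpha)\kappa\). For the lanes at time \(L^it\), Proposition~\ref{prop:lanes} gives \(|S(L^it)|\ge2\kappa-w(0)-3\sqrt\kappa-1\). So for large \(k\) a bad index has \(w(0)\ge\alpha\kappa\), and by \eqref{eq:central} there is a positive integer \(q\le D\) with
\begin{equation}\label{eq:bad}
\norm{qL^it}\le1/(\alpha M).
\end{equation}

Suppose that \(i\) is the first bad index, and write \(\tau_l=\norm{L^lt}\). Since \(q\mid L\), we have \(\tau_{i+1}\le L/(\alpha M)\). For large \(k\) and \(i<l<m\), it follows that \(\tau_l=L^{l-i-1}\tau_{i+1}<1/(2D)\). If such an \(l\) is bad, then \eqref{eq:bad} for \(l\) gives \(M\tau_l\le1/\alpha\le L\delta\). Also \(M\tau_l>\delta\), since otherwise \(|S(L^lt)|=M\ge2\kappa\). At most one \(l>i\) has \(M\tau_l\in(\delta,L\delta]\), so at most two indices are bad.

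Omitting the multiples of \(L\) costs at most \(M/L\le\alpha\kappa\) runners in each \(V_i\). For large \(k\) we have \(mM\ge(1-\alpha)n\), so the number of runners within \(\delta\) of the origin is at least
\[
(m-2)(2-3\alpha)\kappa\ge(1-\alpha)^2(1-3\alpha/2)(1+10\alpha)k\ge k.\qedhere
\]
\end{proof}

For double covers, the central lane and one of its neighbours are enough.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
For \(N\ge3\), let
\[
U_N=\{1,\ldots,2N-1\}\setminus\{v\ge N:v\equiv3\pmod6\}.
\]
Then \(|U_N|\le11N/6\), and we claim that \(U_N\) is a \(2\)-fold \(1/N\)-cover. Given \(t\), Dirichlet's theorem gives coprime \(a,q\) with \(1\le q<N\) and \(qt=a+\theta\), where \(|\theta|\le1/N\). By symmetry assume \(\theta\ge0\). The runner \(q\in U_N\) is within \(1/N\) of the origin. If \(\theta\le1/(2N)\), so is \(2q\in U_N\).

Otherwise put \(\ell=(N-q)/(N\theta)\), so that \(N-q\le\ell<2(N-q)\). The interval \([\ell,\ell+2q)\subseteq[1,2N)\) contains two integers \(v\) with \(av\equiv-1\pmod q\). Both satisfy \(|v\theta-1|\le q/N\), and hence \(\norm{vt}\le1/N\). They differ by \(q\) and are coprime to \(q\), so they are not both divisible by \(3\). Thus one of them lies in \(U_N\). It differs from \(q\): by coprimality if \(q>1\), and because \(\ell\ge2\) if \(q=1\). This proves the claim.

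Take \(\lfloor k/2\rfloor\) copies of \(U_N\), together with one copy of \(\{1,\ldots,N-1\}\) if \(k\) is odd, and multiply them by distinct powers of \(2N\). The resulting sets are disjoint. Their union is a \(k\)-fold \(1/N\)-cover with at most \(11kN/12\) runners for even \(k\), and at most \((11k+1)N/12\) for odd \(k\). Both numbers are at most \(17kN/18\). Choosing \(N=\lfloor18n/(17k)\rfloor\) gives \(E^0_{n,k}\ge kN-n-1\ge n/17-k-1\). If this \(N\) is less than \(3\), the asserted bound is negative.
\end{proof}

For example, the thirteen velocities \(U_8=\{1,\ldots,14\}\setminus\{9\}\) have \(2\)-loneliness at most \(1/8\), while that of \(1,\ldots,13\) is \(1/7\).

Part (a) of Theorem~\ref{thm:repeat} uses shifts by one half, as does the replacement rule in \cite{Poliakova}. Part (b) extends this device to all small primes.

\begin{proof}[Proof of Theorem~\ref{thm:repeat}]
(a) Let \(M=\lfloor2n/3\rfloor\). Take the velocities \(1,\ldots,M\) with shift \(1/2\), and the odd ones among them once more with shift \(0\). These are \(\lceil3M/2\rceil\le n\) runners. For each \(t\), there are coprime \(a,q\) with \(1\le q\le M\) and \(|2qt-a|\le1/(M+1)\). Then \(|qt-a/2|\le3/(4n)\). If \(a\) is odd, the shifted runner \(q\) is near the origin. If \(a\) is even, then \(q\) is odd and the unshifted runner \(q\) is near the origin.

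(b) Every planar lattice of covolume \(1\) has a primitive vector of squared length at most Hermite's constant \(c=2/\sqrt3\). We apply this to the lattice of points \((q/X,X(qt-a))\), where \(a,q\in\Z\) and \(X\ge2\). For every \(t\) we obtain coprime \(a,q\) with
\[
1\le q\le X\sqrt c,\qquad|qt-a|\le r_q:=X^{-1}\sqrt{c-q^2/X^2}.
\]
Fix a squarefree integer \(P\) and an integer \(D\ge1\). Put \(\delta=1/(DX)\) and \(d_q=\gcd(q,P)\). The point \((q/d_q)t\) lies within \(r_q/d_q\) of one of the \(\varphi(d_q)\) reduced fractions with denominator \(d_q\) in \(\R/\Z\). These neighbourhoods can be covered by at most \(\varphi(d_q)(r_q/(d_q\delta)+1)\le2D+P\) arcs of radius \(\delta\). For each \(q\le X\sqrt c\) and each such arc, take a runner with velocity \(q/d_q\) whose shift is minus the centre of the arc.

This is a \(1\)-fold \(\delta\)-cover, and each velocity is used at most \(m=P(2D+P)\) times. The number of runners, multiplied by \(\delta\), is at most
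\[
\sum_{q\le X\sqrt c}\frac{\varphi(d_q)}{d_q}\,r_q+\frac{2P}D.
\]
The function \(\varphi(d_q)/d_q\) is periodic in \(q\) with mean \(\prod_{p\mid P}(1-p^{-2})\). Hence, as \(X\to\infty\), the sum tends to \((\pi c/4)\prod_{p\mid P}(1-p^{-2})\). Since \((\pi c/4)(6/\pi^2)=\sqrt3/\pi\), we can choose \(P\) and then \(D\) so that the displayed quantity is below \(\sqrt3/\pi+\eps\) for all large \(X\). Given a large \(n\), define \(X\) by \(\delta=(\sqrt3/\pi+\eps)/n\). The cover then has at most \(n\) runners.

In both parts, we add runners with new velocities to reach exactly \(n\).
\end{proof}

\section{Discussion}

One way to improve the union bound is to average over a well-chosen probability measure \(\nu\) on the times, as in \cite{Bedert}. For the set \(V\) of Theorem~\ref{thm:half} and \(\delta=1/N\), every such measure satisfies
\[
\sum_{v\in V}\nu\{t:\norm{vt}\le\delta\}\ge k\ge(1-2\eps)\cdot2\delta|V|.
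\]
So no choice of measure saves a fixed proportion of the union bound for all velocity sets and all small radii. Any general saving must decay as \(\delta|V|\) grows, even for velocities at most \(2|V|\). Theorem~\ref{thm:two} adds that a proof of LR must use something that fails for the second nearest runner.

Our threshold \(k_0(\eps)\) is very large, and we do not know the true rate at which the coefficient approaches \(1\). The coefficient for each fixed \(k\), including Poliakova's case \(k=1\), is not determined here. The first case to examine without shifts is \(k=2\), where the sets \(U_N\) give \(\liminf_{n\to\infty}E^0_{n,2}/n\ge1/11\).

\begin{thebibliography}{99}

\bibitem{Bedert} B.~Bedert. Riesz products and the Lonely Runner Conjecture: a wider gap of loneliness. arXiv:2511.16636, 2025.

\bibitem{BCS} M.~Blanco, F.~Criado and F.~Santos. Coloopless zonotopes and counterexamples to the Shifted Lonely Runner Conjecture. arXiv:2603.24784, 2026.

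\bibitem{BP} T.~Bohman and F.~Peng. Coprime mappings and lonely runners. \emph{Mathematika} 68 (2022), 784--804.

\bibitem{Cusick} T.~W. Cusick. View-obstruction problems. \emph{Aequationes Math.} 9 (1973), 165--170.

\bibitem{CG} S.~Czerwi\'nski and J.~Grytczuk. Invisible runners in finite fields. \emph{Inform. Process. Lett.} 108 (2008), 64--67.

\bibitem{Eberhard} S.~Eberhard. F{\o}lner sequences and sum-free sets. \emph{Bull. Lond. Math. Soc.} 47 (2015), 21--28.

\bibitem{Erdos} P.~Erd\H os. Some remarks on number theory. \emph{Riveon Lematematika} 9 (1955), 45--48.

\bibitem{GW} L.~Goddyn and E.~B. Wong. Tight instances of the lonely runner. \emph{Integers} 6 (2006), A38.

\bibitem{HT} R.~R. Hall and G.~Tenenbaum. Effective mean value estimates for complex multiplicative functions. \emph{Math. Proc. Cambridge Philos. Soc.} 110 (1991), 337--351.

\bibitem{PS} G.~Perarnau and O.~Serra. Correlation among runners and some results on the Lonely Runner Conjecture. \emph{Electron. J. Combin.} 23 (2016), P1.50.

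\bibitem{Survey} G.~Perarnau and O.~Serra. The Lonely Runner Conjecture turns 60. arXiv:2409.20160, 2024.

\bibitem{Poliakova} D.~Poliakova. More (shifted) runners, less loneliness. arXiv:2609.23952, 2026.

\bibitem{Pomerance} C.~Pomerance. Coprime matchings. \emph{Integers} 22 (2022), A2.

\bibitem{Tao} T.~Tao. Some remarks on the lonely runner conjecture. \emph{Contrib. Discrete Math.} 13 (2018), no.~2, 1--31.

\bibitem{Wills} J.~M. Wills. Zwei S\"atze \"uber inhomogene diophantische Approximation von Irrationalzahlen. \emph{Monatsh. Math.} 71 (1967), 263--269.

\bibitem{Above} The lonely runner conjecture for speeds slightly above twice the number of runners. Preprint, arXiv:2612.35780, 2026.

\end{thebibliography}

\end{document}
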